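\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem-main}{Theorem~\ref{main.thm}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{theorem}{\bf(\thetheorem)}\ \ }

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\fm}{\mathfrak m}

\title{Canonical modules and the Gorenstein property\\ of local Noetherian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $16$-dimensional local Koszul algebra $\Lambda$ of infinite
self-injective dimension whose canonical module $K_\Lambda$ satisfies
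$\Ext^i_\Lambda(K_\Lambda,\Lambda)=0$ for all $i\geq 3$.
Thus the asymptotic form of Tachikawa's first conjecture is false for local
algebras. This happens even in characteristic two, where the commutative
statement is a theorem.
We also show that Kimura's theorem on modules of finite Gorenstein projective and
Gorenstein injective dimensions fails for local algebras, and prove a substitute:
if a finite free algebra over a Noetherian local ring $R$ has a nonzero finitely
generated module of this kind, then $R$ is Gorenstein.
\end{abstract}

\tableofcontents

\section{Introduction}

\para
Hashimoto \cite{Hashimoto} developed a theory of the canonical module $K_\Lambda$
of a module-finite algebra $\Lambda$. A Cohen--Macaulay algebra is called
quasi-Frobenius there if $K_\Lambda$ is projective, and over a local base this is
the Gorenstein property of Goto and Nishida \cite{GN}. He carried several theorems
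on canonical modules of commutative rings over to this setting.
In this paper we ask whether the homological {\em criteria} for the Gorenstein
property carry over too. Algebras with several simple modules violate most of them
for trivial reasons, so the case of interest is that $\Lambda$ is local.

\para
Let $\Lambda$ be a finite-dimensional algebra over a field $k$, so that
$K_\Lambda=\Hom_k(\Lambda,k)$. Tachikawa's first conjecture \cite{Tachikawa}
predicts that $\Lambda$ is self-injective if $\Ext^i_\Lambda(K_\Lambda,\Lambda)=0$
for all $i>0$. It is now known to be false, by the counterexample \cite{OpenAI} to
Tachikawa's second conjecture and the equivalences of Enomoto and Marczinzik
\cite{EM}. This route passes through algebras with several simple modules.
For local algebras, Asashiba \cite{Asashiba} proved the conjecture when the radical
has cube zero. The commutative case was studied by Avramov, Buchweitz, and \c Sega
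\cite{ABS} and by Hanes and Huneke \cite{HH}.

\para\label{question.par}
A local finite-dimensional algebra of finite self-injective dimension is
self-injective. So for local algebras the conjecture has a natural asymptotic form:
\begin{quote}
if $\Ext^i_\Lambda(K_\Lambda,\Lambda)=0$ for $i\gg0$, then is $\Lambda$
self-injective?
\end{quote}
For commutative $\Lambda$ of characteristic two the answer is yes. Indeed, the
hypothesis says that $\Tor^\Lambda_i(K_\Lambda,K_\Lambda)=0$ for $i\gg0$, and over a
commutative Noetherian local ring of residue characteristic two, a finitely generated
module with this property has finite projective dimension
\cite[Corollary~B]{TorP}.

\para
Our main theorem answers the question negatively.
For $q\in k$ we write $[n]=1+q+\cdots+q^{n-1}$.

\begin{theorem-main}
Let $k$ be a field, and $q\in k^\times$ an element such that $[n]\neq0$ for all
$n\geq1$. Let $\Lambda$ be the $k$-algebra with generators $u,x,v,y$ and relations
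\begin{gather*}
u^2=0,\quad x^2=ux,\quad xu=-q\,ux,\qquad
v^2=0,\quad y^2=vy,\quad yv=-q\,vy,\\
vu=uv,\quad vx=xv,\quad yu=uy,\quad yx=0.
\end{gather*}
Then we have the following.
\begin{enumerate}
\item[\bf 1] $\Lambda$ is a local Koszul algebra of dimension $16$, and its
self-injective dimension is infinite on both sides.
\item[\bf 2] $\Ext^i_\Lambda(K_\Lambda,\Lambda)=0=\Ext^i_{\Lambda\op}(K_\Lambda,\Lambda)$
for all $i\geq3$.
\item[\bf 3] $\Ext^2_\Lambda(K_\Lambda,\Lambda)\neq0$.
\end{enumerate}
\end{theorem-main}

We may take $q=1$ in characteristic zero, and any transcendental $q$ in positive
characteristic. We know of no earlier local example. There are also
Cohen--Macaulay examples of every Krull dimension (Corollary~\ref{higher.cor}).

Because of {\bf 3}, the theorem falls short of disproving Tachikawa's conjecture for
local algebras in its original form, which requires vanishing for all $i>0$.
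Neither that case nor the commutative case is settled here.

\para
The algebra is made of two copies of a four-dimensional Frobenius algebra. Each
copy has non-free modules whose high self-extensions vanish, a phenomenon discovered
by Schulz \cite{Schulz}. Their ordinary tensor product is again Frobenius.
We replace the single relation $yx=xy$ by $yx=0$. This destroys the Frobenius
property, but the kernel and the cokernel of the resulting map
$\Lambda\rightarrow K_\Lambda$ are controlled by modules of Schulz's type.

\para
We also treat a second criterion. Answering a question of Christensen, Foxby, and
Holm \cite[(4.29)]{CFH}, Kimura \cite{Kimura} proved that a commutative Noetherian
local ring is Gorenstein if it has a complex whose depth, Gorenstein flat dimension,
and Gorenstein injective dimension are all finite. We give an $18$-dimensional local
algebra, over any field, for which this fails (Proposition~\ref{GPGI.prop}).
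On the other hand, the conclusion survives for the base ring. If $\Lambda$ is a
finite free algebra over a Noetherian local ring $R$, and some nonzero finitely
generated $\Lambda$-module has finite G-dimension and finite Gorenstein injective
dimension over $\Lambda$, then $R$ is Gorenstein (Theorem~\ref{descent.thm}).

\para
Section~\ref{prelim.sec} fixes the terminology.
In Section~\ref{J.sec}, we compute extensions over the four-dimensional algebra.
Section~\ref{main.sec} contains the proof of Theorem~\ref{main.thm} and its
corollaries. The last two sections, which do not depend on
Sections~\ref{J.sec} and~\ref{main.sec}, deal with Kimura's theorem.

\section{Preliminaries}\label{prelim.sec}

\para
Modules are left modules, and right $\Lambda$-modules are regarded as
$\Lambda\op$-modules. We write $D=\Hom_k(?,k)$ for the duality over a field $k$.
If $\Lambda$ is a finite free algebra over $R=k[[t_1,\ldots,t_d]]$, then its canonical
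module is the bimodule $K_\Lambda=\Hom_R(\Lambda,R)$, see \cite{Hashimoto}.
In particular, $K_\Lambda=D\Lambda$ if $d=0$.

\begin{lemma}\label{basic.lem}
Let $\Lambda$ be a finite-dimensional local $k$-algebra with residue field $k$.
\begin{enumerate}
\item[\bf 1] $\Ext^i_\Lambda(K_\Lambda,\Lambda)\cong
D\Tor_i^\Lambda(K_\Lambda,K_\Lambda)\cong\Ext^i_{\Lambda\op}(K_\Lambda,\Lambda)$.
\item[\bf 2] If the left socle of $\Lambda$ has dimension at least two, then on both
sides $K_\Lambda$ has infinite projective dimension and $\Lambda$ has infinite
injective dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1} follows from $\Lambda\cong DK_\Lambda$ by adjunction.

{\bf 2}. A nonzero free module cannot be embedded in the radical of a free module, as
we see by comparing Loewy lengths. So a finitely generated module of finite
projective dimension is free. If $K_\Lambda$ is free on one side, then it has rank
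one. Then $\Lambda$ is a Frobenius algebra, and both of its socles are
one-dimensional. The assertion on injective dimensions follows by applying $D$.
\end{proof}

\para\label{G.par}
We recall some standard notions, see \cite{EJ}. Let $\Lambda$ be a left and right
Noetherian ring. A finitely generated module $M$ is {\em totally reflexive}, or
Gorenstein projective, if it is reflexive and
\[
\Ext^i_\Lambda(M,\Lambda)=0=\Ext^i_{\Lambda\op}(\Hom_\Lambda(M,\Lambda),\Lambda)
\qquad(i>0).
\]
In this case $\Hom_\Lambda(M,\Lambda)$ is totally reflexive, and there is an exact
sequence $0\rightarrow M\rightarrow Q\rightarrow M'\rightarrow0$ with $Q$ finitely
generated projective and $M'$ totally reflexive.

A module $H$ is {\em Gorenstein injective} if it is a module of cycles in an exact
complex of injectives which stays exact under $\Hom_\Lambda(I,?)$ for every injective
$I$. In this case $\Ext^i_\Lambda(I,H)=0$ for $i>0$ and $I$ injective, and there is an
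exact sequence $0\rightarrow H'\rightarrow I\rightarrow H\rightarrow0$ with $I$
injective and $H'$ Gorenstein injective. Over a finite-dimensional algebra, $D$ takes
totally reflexive right modules to Gorenstein injective left modules.

A module has finite {\em G-dimension} (resp.\ finite {\em Gorenstein injective
dimension}) if it has a finite resolution by totally reflexive modules (resp.\ a
finite coresolution by Gorenstein injective modules).

\section{A Frobenius algebra of dimension four}\label{J.sec}

\para
In this section and the next, $k$ is a field, and $q\in k^\times$ satisfies $[n]\neq0$
for all $n\geq1$. We set $[0]=0$. Unadorned tensor products are over $k$.

Let $J$ be the graded algebra with basis $1,u,x,ux$ in which
\[
u^2=0,\qquad x^2=ux,\qquad xu=-q\,ux,
\]
and all products of degree three are zero. These three relations present $J$. Indeed,
they make every word of length two a multiple of $ux$, and they give
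$ux\cdot x=u^2x=0$ and $ux\cdot u=-q\,u^2x=0$.

Let $\tau:J\rightarrow k$ be the coefficient of $ux$. As $q\neq0$, the form
$(a,a')\mapsto\tau(aa')$ is nondegenerate. So $J$ is self-injective.

\para
We have $J=B\oplus I$, where $B=k+ku$ is a subalgebra and
$I=kx+k\,ux=Jx=xJ$ is a two-sided ideal. So the projection $\pi:J\rightarrow J$ onto
$B$ along $I$ is an idempotent algebra endomorphism.

For $c\in k$, we set $N_c=J/J(x-cu)$. It is free of rank one over $B$, and $x$ acts
on it as $cu$ does. Conversely, a $J$-module which is $B$-free and on which $x$ acts as
$cu$ is a direct sum of copies of $N_c$. For example, $I\cong N_1$.

\begin{lemma}[cf.~\cite{Schulz}]\label{resolution.lem}
Let $c,d\in k$, and set $c_n=[n]+q^nc$ for $n\geq0$.
\begin{enumerate}
\item[\bf 1] The right multiplications by the elements $x-c_nu$ form a free resolution
\[
\cdots\rightarrow J\xrightarrow{x-c_2u}J\xrightarrow{x-c_1u}J\xrightarrow{x-c_0u}J
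\rightarrow N_c\rightarrow0.
\]
\item[\bf 2] For $i\geq1$, $\Ext^i_J(N_c,N_d)=0$ if and only if $c_{i-1}\neq d$ and
$c_i\neq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}. For $a,b\in k$ we have $(x-au)(x-bu)=(1+qb-a)ux$. Since $c_{n+1}=1+qc_n$, the
sequence is a complex. Each differential has rank two, so it is exact.

{\bf 2}. Applying $\Hom_J(?,N_d)$, we get the complex
\[
B\xrightarrow{(d-c_0)u}B\xrightarrow{(d-c_1)u}B\xrightarrow{(d-c_2)u}\cdots,
\]
where $B=k[u]/(u^2)$. The assertion follows.
\end{proof}

\begin{corollary}\label{ext.cor}
We have the following.
\begin{enumerate}
\item[\bf 1] $\Ext^i_J(N_0,N_0)=0$ for $i\geq2$.
\item[\bf 2] $\Ext^i_J(N_1,N_0)=0$ for $i\geq1$.
\item[\bf 3] $\Ext^i_J(N_1,N_1)=0$ for $i\geq2$, and $\Ext^1_J(N_1,N_1)\neq0$.
\item[\bf 4] $\Ext^i_J(N_{-1/q},N_0)=0$ for $i\geq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the four cases, $c_n-d$ equals $[n]$, $[n+1]$, $q[n]$, and (for $n\geq1$) $[n-1]$,
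respectively.
\end{proof}

\section{Asymptotic form of Tachikawa's conjecture}\label{main.sec}

\para\label{construction.par}
Let $J'$ be a second copy of $J$, with generators $v,y$ in place of $u,x$. We use the
notation $B'$, $I'$, $\tau'$, and $N'_c$ accordingly. On the vector space
$\Lambda=J\otimes J'$ we define a product by
\begin{equation}\label{product.eq}
(a\otimes b)(a'\otimes b')=
\begin{cases}
aa'\otimes bb'&(b\in B'),\\
a\,\pi(a')\otimes bb'&(b\in I').
\end{cases}
\end{equation}
The decomposition $J'=B'\oplus I'$ is a grading by the monoid $\{\mathrm{id},\pi\}$ of
algebra endomorphisms of $J$. If $|b|$ denotes the degree of a homogeneous element
$b$, then both ways of multiplying $a\otimes b$, $a'\otimes b'$, and $a''\otimes b''$
give
\[
a\cdot|b|(a')\cdot(|b|\circ|b'|)(a'')\otimes bb'b''.
\]
So $\Lambda$ is an associative algebra. It contains $J=J\otimes1$ and $J'=1\otimes J'$
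as subalgebras, and it is free as a right $J'$-module.

\begin{lemma}\label{presentation.lem}
The algebra $\Lambda$ has the presentation in {\rm Theorem~\ref{main.thm}}. It is
local and Koszul, and its left socle has dimension at least two.
\end{lemma}

\begin{proof}
The ten relations hold by (\ref{product.eq}). Order the words by length and then
lexicographically, with $u<x<v<y$. The leading words of the relations are precisely
the ten words of length two which are not strictly increasing. So the algebra defined
by the relations is spanned by the $16$ strictly increasing words. As it maps onto
$\Lambda$, it equals $\Lambda$, and the relations form a quadratic Gr\"obner basis.
Hence $\Lambda$ is Koszul \cite{Priddy}. It is connected graded and
finite-dimensional, so it is local with residue field $k$. Finally, $ux\otimes v$ and
$ux\otimes vy$ are killed on the left by all four generators.
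\end{proof}

\para\label{ideals.par}
From (\ref{product.eq}) we read off
\[
\Lambda x=I\otimes B',\qquad y\Lambda=B\otimes I',\qquad \Lambda y=J\otimes I'.
\]
The last one is a two-sided ideal, and $\bar\Lambda=\Lambda/\Lambda y$ is the ordinary
tensor product of algebras $J\otimes B'$. The left ideal $\Lambda x$ is killed by $y$,
and
\begin{equation}\label{Lx.eq}
\Lambda x\cong\bar\Lambda\otimes_JN_1
\end{equation}
as a $\bar\Lambda$-module. For $c\in k$, we set
\[
L_c=\Lambda/\Lambda(y-cv)=\Lambda\otimes_{J'}N'_c=J\otimes N'_c.
\]
This is a $\Lambda$-module of dimension $8$, and $L_0=\bar\Lambda$.

\begin{lemma}\label{sequences.lem}
Let $Q=D(y\Lambda)$. There are exact sequences of left $\Lambda$-modules
\begin{gather}
0\rightarrow\Lambda/\Lambda x\rightarrow K_\Lambda\rightarrow Q\rightarrow0,
\label{first.eq}\\
0\rightarrow\Lambda x\rightarrow L_{-1/q}\rightarrow Q\rightarrow0.
\label{second.eq}
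\end{gather}
\end{lemma}

\begin{proof}
Let $\varphi=\tau\otimes\tau'\in K_\Lambda$, and consider the $\Lambda$-linear map
$\Lambda\rightarrow K_\Lambda$ sending $r$ to the functional $s\mapsto\varphi(sr)$.
Since $\tau'(B')=0$, its kernel contains $\Lambda x$. We prove that the kernel is
$\Lambda x$.

For the nondegenerate form $\tau'(bb')$ on $J'$, the right orthogonal space of $B'$ is
$B'$ itself. Let $U$ be the right orthogonal space of $I'$. Then $J'=B'\oplus U$, and
the pairings $B'\times U\rightarrow k$ and $I'\times B'\rightarrow k$ are perfect.
Let $r=r_1+r_2$ be in the kernel, with $r_1\in J\otimes B'$ and $r_2\in J\otimes U$.
By the first line of (\ref{product.eq}), the equations $\varphi(sr)=0$ for
$s\in J\otimes B'$ give $r_2=0$. By the second line, those for $s\in J\otimes I'$ then
give $(\pi\otimes1)(r_1)=0$. So $r\in I\otimes B'=\Lambda x$.

Thus the image has dimension $12$. Since $\tau(B)=0$, we have $\varphi(y\Lambda)=0$.
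So the image lies in the kernel of the restriction $K_\Lambda\rightarrow D(y\Lambda)$,
which also has dimension $12$. This proves (\ref{first.eq}).

The right module $y\Lambda=B\otimes I'$ is free of rank one over the commutative
Frobenius subalgebra $B\otimes B'=k[u,v]/(u^2,v^2)$. On it, $x$ acts as zero, and $y$
acts as $-q^{-1}v$ because $y^2=vy=-q^{-1}yv$. The same three statements therefore hold
for the left module $Q$. A generator of $Q$ gives a surjection $L_{-1/q}\rightarrow Q$
which kills the image of $\Lambda x$. The natural map
$\Lambda x=I\otimes B'\rightarrow J\otimes N'_{-1/q}$ is injective, since
$B'\rightarrow N'_{-1/q}$ is bijective. Counting dimensions, we get
(\ref{second.eq}).
\end{proof}

\begin{lemma}\label{L.lem}
For $i\geq1$ we have $\Ext^i_\Lambda(L_c,\Lambda)\cong\Ext^i_{J'}(N'_c,N'_0)^{\oplus4}$.
In particular, $\Ext^i_\Lambda(\bar\Lambda,\Lambda)=0$ for $i\geq2$, and
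$\Ext^i_\Lambda(L_{-1/q},\Lambda)=0$ for $i\geq3$.
\end{lemma}

\begin{proof}
As $\Lambda$ is a free right $J'$-module,
$\Ext^i_\Lambda(L_c,\Lambda)\cong\Ext^i_{J'}(N'_c,\Lambda)$.
By (\ref{product.eq}),
\begin{equation}\label{decomposition.eq}
\Lambda=(B\otimes J')\oplus(I\otimes J')
\end{equation}
as a left $J'$-module. The first summand is free, hence injective. The second is
$B'$-free and is killed by $y$, so it is isomorphic to $(N'_0)^{\oplus4}$. The last
assertions follow from Corollary~\ref{ext.cor}, {\bf 1} and {\bf 4}.
\end{proof}

\begin{lemma}\label{Lx.lem}
$\Ext^i_\Lambda(\Lambda x,\Lambda)=0$ for $i\geq2$, and
$\Ext^1_\Lambda(\Lambda x,\Lambda)\neq0$.
\end{lemma}

\begin{proof}
Set $T^j=\Ext^j_\Lambda(\bar\Lambda,\Lambda)$. It is a left $\bar\Lambda$-module through
the right multiplications on $\bar\Lambda$. Since $\bar\Lambda$ is free over $J$, the
change of rings spectral sequence for $\Lambda\rightarrow\bar\Lambda$ and (\ref{Lx.eq})
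give
\[
E_2^{p,j}=\Ext^p_{\bar\Lambda}(\Lambda x,T^j)=\Ext^p_J(N_1,T^j)
\Longrightarrow\Ext^{p+j}_\Lambda(\Lambda x,\Lambda).
\]
We have $T^j=0$ for $j\geq2$ by Lemma~\ref{L.lem}. We determine the $J$-modules $T^0$
and $T^1$.

First, $T^0=\{r\in\Lambda\mid yr=0\}$, with $J$ acting by left multiplication.
We have $y(a\otimes b)=\pi(a)\otimes yb$. Let $U=\{b\in J'\mid yb=0\}$, which has
dimension two, and let $U'$ be a complementary subspace. Then
\[
T^0=(J\otimes U)\oplus(I\otimes U')\cong J^{\oplus2}\oplus N_1^{\oplus2}.
\]

Next, Lemma~\ref{resolution.lem} gives the free resolution
\[
\cdots\rightarrow\Lambda\xrightarrow{y-[2]v}\Lambda\xrightarrow{y-v}\Lambda
\xrightarrow{y}\Lambda\rightarrow\bar\Lambda\rightarrow0
\]
by right multiplications. Hence $T^1=\{r\in\Lambda\mid(y-v)r=0\}/y\Lambda$. Only the
second summand of (\ref{decomposition.eq}) contributes, and we get
\[
T^1=I\otimes\{b\in J'\mid vb=0\}=I\otimes(kv+k\,vy).
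\]
Since $u$ commutes with $y$ and $v$, the right multiplication by $u$ on $\bar\Lambda$
lifts to the right multiplication by $u$ in every degree. So $u$ acts on $T^1$ by left
multiplication on the factor $I$, and $T^1$ is $B$-free. Since $yx=0$, the right
multiplication by $x$ on $\bar\Lambda$ lifts to a chain map which is zero in all
positive degrees. So $x$ kills $T^1$. Thus $T^1\cong N_0^{\oplus2}$.

By Corollary~\ref{ext.cor}, {\bf 2} and {\bf 3}, we have $E_2^{p,0}=0$ for $p\geq2$ and
$E_2^{p,1}=0$ for $p\geq1$. This proves the vanishing. Moreover, $E_2^{1,0}$ is nonzero,
and it injects into $\Ext^1_\Lambda(\Lambda x,\Lambda)$.
\end{proof}

\begin{theorem}\label{main.thm}
Let $k$ be a field, and $q\in k^\times$ an element such that $[n]\neq0$ for all
$n\geq1$. Let $\Lambda$ be the $k$-algebra with generators $u,x,v,y$ and relations
\begin{gather*}
u^2=0,\quad x^2=ux,\quad xu=-q\,ux,\qquad
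v^2=0,\quad y^2=vy,\quad yv=-q\,vy,\\
vu=uv,\quad vx=xv,\quad yu=uy,\quad yx=0.
\end{gather*}
Then we have the following.
\begin{enumerate}
\item[\bf 1] $\Lambda$ is a local Koszul algebra of dimension $16$, and its
self-injective dimension is infinite on both sides.
\item[\bf 2] $\Ext^i_\Lambda(K_\Lambda,\Lambda)=0=\Ext^i_{\Lambda\op}(K_\Lambda,\Lambda)$
for all $i\geq3$.
\item[\bf 3] $\Ext^2_\Lambda(K_\Lambda,\Lambda)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf 1} follows from Lemma~\ref{presentation.lem} and Lemma~\ref{basic.lem}, {\bf 2}.

{\bf 2}. Let $i\geq3$. By (\ref{second.eq}) we have an exact sequence
\[
\Ext^{i-1}_\Lambda(\Lambda x,\Lambda)\rightarrow\Ext^i_\Lambda(Q,\Lambda)
\rightarrow\Ext^i_\Lambda(L_{-1/q},\Lambda).
\]
The outer terms vanish by Lemmas~\ref{Lx.lem} and~\ref{L.lem}, so
$\Ext^i_\Lambda(Q,\Lambda)=0$. Also,
$\Ext^i_\Lambda(\Lambda/\Lambda x,\Lambda)\cong\Ext^{i-1}_\Lambda(\Lambda x,\Lambda)=0$.
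By (\ref{first.eq}), $\Ext^i_\Lambda(K_\Lambda,\Lambda)=0$. The other side follows from
Lemma~\ref{basic.lem}, {\bf 1}.

{\bf 3}. As $\Ext^3_\Lambda(Q,\Lambda)=0$, the group
$\Ext^2_\Lambda(K_\Lambda,\Lambda)$ maps onto
$\Ext^2_\Lambda(\Lambda/\Lambda x,\Lambda)\cong\Ext^1_\Lambda(\Lambda x,\Lambda)$, which
is nonzero by Lemma~\ref{Lx.lem}.
\end{proof}

\begin{corollary}\label{higher.cor}
Let $k$ be a field which is not algebraic over a finite field, $d\geq0$, and
$R=k[[t_1,\ldots,t_d]]$. Then there is a local finite free $R$-algebra $\Omega$ which is
not quasi-Frobenius, such that $\Ext^i_\Omega(K_\Omega,\Omega)=0$ for $i\geq3$.
\end{corollary}

\begin{proof}
The field $k$ contains an element $q$ as in the theorem. Set $\Omega=R\otimes\Lambda$.
Then $K_\Omega=R\otimes K_\Lambda$, and the vanishing follows by flat base change.
If $K_\Omega$ were projective, then so would be its reduction $K_\Lambda$ modulo
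$(t_1,\ldots,t_d)$.
\end{proof}

\begin{corollary}\label{growth.cor}
Let $\Lambda$ be as in {\rm Theorem~\ref{main.thm}}.
\begin{enumerate}
\item[\bf 1] The second syzygy $M$ of $K_\Lambda$ satisfies $\Ext^i_\Lambda(M,\Lambda)=0$
for all $i>0$, but it is not totally reflexive.
\item[\bf 2] The $i$th Betti number of the left module $K_\Lambda$ is at most $2i+1$
for $i\geq1$.
\end{enumerate}
\end{corollary}

\begin{proof}
{\bf 1}. The vanishing follows by dimension shifting. If $M$ were totally reflexive,
then $K_\Lambda$ would have finite G-dimension. For a module of finite injective
dimension, the Gorenstein projective dimension equals the projective dimension
\cite{Holm}. This contradicts Lemma~\ref{basic.lem}, {\bf 2}.

{\bf 2}. Write $\beta_i=\dim_k\Tor_i^\Lambda(k,?)$. We have $\beta_i(L_c)=1$ by
Lemma~\ref{resolution.lem}. By the same lemma and (\ref{Lx.eq}), $\Lambda x$ has a
resolution with one copy of $\bar\Lambda=L_0$ in each degree. So
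$\beta_i(\Lambda x)\leq i+1$. For $i\geq1$, it follows that
$\beta_i(\Lambda/\Lambda x)\leq i$, and that $\beta_i(Q)\leq i+1$ by (\ref{second.eq}).
Now use (\ref{first.eq}).
\end{proof}

\para
The linear growth in {\bf 2} sets this example apart from what is expected of
commutative rings. Huneke asked whether the Betti numbers of the canonical module of a
non-Gorenstein commutative Cohen--Macaulay local ring always grow exponentially, see
\cite{JL}.

\section{A module which is Gorenstein projective and Gorenstein injective}

\para
Let $k$ be any field, $A=k[s,t]/(s,t)^2$, and $\omega=DA$. Set $S=A\otimes_kA$, and let
$\sigma$ be the automorphism of $S$ which exchanges the two factors.
Let $W$ be the left $S$-module $\omega\otimes_kA$. We make it a bimodule by
$wa=\sigma(a)w$ for $a\in S$ and $w\in W$. As a right module, $W\cong A\otimes_k\omega$.

Let $\Gamma=S\ltimes W$ be the trivial extension. It is a local algebra of dimension
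$18$ with residue field $k$, and $(a,w)\mapsto(\sigma(a),w)$ is an anti-automorphism.
The computation of $\Ext$ below is the usual one for a trivial extension by a
semidualizing module, cf.~\cite{HJ}. The twist by $\sigma$ is what makes $W$ self-dual.

\begin{proposition}\label{GPGI.prop}
The self-injective dimension of $\Gamma$ is infinite on both sides, and the ideal $W$ is
both totally reflexive and Gorenstein injective as a left $\Gamma$-module.
\end{proposition}

\begin{proof}
The left socle of $W=\omega\otimes_kA$ has dimension two. So the first assertion
follows from Lemma~\ref{basic.lem}, {\bf 2}.

By the K\"unneth formula, $\Ext^i_S(W,W)=0$ for $i>0$, and each endomorphism of the left
$S$-module $W$ is the right multiplication by a unique element of $S$.
Let $p:\Gamma\rightarrow W$ be the projection. It follows that
$\Ext^i_S(\Gamma,W)=0$ for $i>0$, and that
\[
\Gamma\rightarrow\Hom_S(\Gamma,W),\qquad\gamma\mapsto(\delta\mapsto p(\delta\gamma))
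\]
is an isomorphism of left $\Gamma$-modules. So for the $\Gamma$-module $S=\Gamma/W$,
\[
\RHom_\Gamma(S,\Gamma)\cong\RHom_\Gamma(S,\RHom_S(\Gamma,W))\cong\RHom_S(S,W)
\]
is concentrated in degree zero. By the anti-automorphism, the same holds on the right.
Hence also $\Ext^i_{\Gamma\op}(W,\Gamma)\cong\Ext^{i+1}_{\Gamma\op}(S,\Gamma)=0$ for
$i>0$.

As $W$ is a faithful $S$-module on both sides, the left and right annihilators of $W$
in $\Gamma$ equal $W$. So $\Hom_\Gamma(S,\Gamma)=W$ and
$\Hom_{\Gamma\op}(W,\Gamma)=\Hom_{S\op}(W,W)$. The biduality map of $S$ sends $a$ to the
left multiplication by $a$ on $W$, and is therefore bijective. Thus $S$ is totally
reflexive, and so is its dual, the right module $W$. By symmetry, the left module $W$ is
totally reflexive.

Finally, the $k$-dual of the right module $W\cong A\otimes_k\omega$ is
$\omega\otimes_kA$, with the ideal $W$ acting as zero. This is the left module $W$, which
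is hence Gorenstein injective by (\ref{G.par}).
\end{proof}

\section{Non-commutative Kimura's theorem}

\para\label{setup.par}
Let $(R,\fm,k)$ be a commutative Noetherian local ring, and $\Lambda$ an $R$-algebra
which is finite free as an $R$-module. Let $E$ be the injective hull of $k$. Set
$\Lambda^*=\Hom_R(\Lambda,R)$ and
\[
E_\Lambda=\Hom_R(\Lambda,E)=E\otimes_R\Lambda^*.
\]
Take a free resolution $F$ of the $R$-module $E$, and a projective resolution $P$ of the
$\Lambda\otimes_R\Lambda\op$-module $\Lambda^*$. Then $F\otimes_RP$ is a resolution of
$E_\Lambda$ by bimodules which are projective on each side. On complexes of
$\Lambda$-modules we define
\[
\Psi=P\otimes_\Lambda{?},\qquad\Phi=F\otimes_R\Psi(?),\qquad
\Theta=\Hom_\Lambda(F\otimes_RP,?).
\]
These functors are exact and preserve quasi-isomorphisms. On the derived category,
$\Phi=E_\Lambda\otimes^{\mathbf L}_\Lambda{?}$ is left adjoint to
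$\Theta=\RHom_\Lambda(E_\Lambda,?)$. Let $\eta$ be the unit and $\varepsilon$ the
counit. Let $\mathbb K$ be the Koszul complex on a system of $e$ generators of $\fm$,
placed in cohomological degrees $-e,\ldots,0$.

The next lemma is a variant of the well-known relation between Gorenstein dimensions
and the Auslander and Bass classes, see \cite{CFH}.

\begin{lemma}\label{classes.lem}
Let $M$ be a $\Lambda$-module, and $X=\mathbb K\otimes_RM$.
\begin{enumerate}
\item[\bf 1] If $M$ is finitely generated of finite G-dimension, then $\eta_X$ is a
quasi-isomorphism.
\item[\bf 2] If $M$ has finite Gorenstein injective dimension, then $\varepsilon_X$ is a
quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf 1}. The cone of $\eta_X$ is $C(M)=\mathbb K\otimes_R\Cone(\eta_M)$, which is an
exact functor of $M$. The map $\eta_\Lambda$ is identified with the completion map
$\Lambda\rightarrow\Hom_R(E_\Lambda,E)=\hat R\otimes_R\Lambda$. So $C(Q)$ is acyclic for
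every finitely generated projective module $Q$.

We may assume that $M$ is totally reflexive. Then
\[
\Tor_i^\Lambda(E_\Lambda,M)\cong\Hom_R(\Ext^i_\Lambda(M,\Lambda),E)=0\qquad(i>0).
\]
Hence $H^j(C(M))=0$ for $j<-e-1$. For $M'$ as in (\ref{G.par}), we have
$H^j(C(M))\cong H^{j-1}(C(M'))$. Repeating this, we get $H^j(C(M))=0$ for all $j$.

{\bf 2}. Set $C'(M)=\mathbb K\otimes_R\Cone(\varepsilon_M)$. First let $M=\Hom_R(\Lambda,I)$,
where $I$ is an injective $R$-module. Then $\Theta M\cong\Lambda\otimes_R\Hom_R(E,I)$, and
$\Hom_R(E,I)$ is $R$-flat. So $\varepsilon_M$ is obtained by applying
$\Lambda^*\otimes_R{?}$ to the evaluation map $E\otimes_R\Hom_R(E,I)\rightarrow I$.
For $E_n=\Hom_R(R/\fm^n,E)$ we have
\[
E_n\otimes_R\Hom_R(E,I)\cong\Hom_R(\Hom_R(E_n,E),I)\cong\Hom_R(R/\fm^n,I).
\]
Passing to the limit, we see that the evaluation map is an isomorphism onto the
$\fm$-torsion part of $I$. Its cokernel is a direct sum of injective hulls of modules
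$R/\mathfrak p$ with $\mathfrak p\neq\fm$, and it becomes acyclic after tensoring with
$\mathbb K$. So $C'(M)$ is acyclic. Every injective $\Lambda$-module is a direct summand
of such an $M$, so the assertion holds for injective modules.

Now we may assume that $M=H$ is Gorenstein injective. As $E_\Lambda$ is injective,
$\Theta H$ has cohomology only in degree zero, and $H^j(C'(H))=0$ for $j>0$. For $H'$ as
in (\ref{G.par}), we have $H^j(C'(H))\cong H^{j+1}(C'(H'))$. We conclude as in {\bf 1}.
\end{proof}

\para
The following proof exchanges the two factors of $F\otimes_RF$. This device was used by
Frankild and Sather-Wagstaff \cite[Theorem~C]{FSW} for semidualizing complexes. It is
available here because $F$ comes from the central ring $R$. There is no such symmetry
for $P\otimes_\Lambda P$.

\begin{proposition}\label{swap.prop}
Let $X$ be a bounded complex of $\Lambda$-modules whose total cohomology is nonzero and
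of finite length. If $\eta_X$ and $\varepsilon_X$ are quasi-isomorphisms, then $R$ is
Gorenstein.
\end{proposition}

\begin{proof}
We work in the derived category of $\Lambda$ and allow morphisms of any degree.
Equalities of morphisms are understood up to sign.

Assume that $R$ is not Gorenstein, and set $V=F\otimes_Rk$. The space
$H_i(V)=\Tor^R_i(E,k)$ is dual to $\Ext^i_R(k,R)$, so $H(V)$ is infinite-dimensional.
Take homogeneous cycles $w_\alpha\in V$ whose classes form a basis of $H(V)$, and chain
maps $\lambda_\alpha:V\rightarrow k$ with $\lambda_\beta(w_\alpha)=\delta_{\alpha\beta}$.
If $Z$ is a complex of $\Lambda/\fm\Lambda$-modules, then $F\otimes_RZ=V\otimes_kZ$, and
we have the maps
\[
i_\alpha=w_\alpha\otimes{?}:Z\rightarrow F\otimes_RZ,\qquad
p_\alpha=\lambda_\alpha\otimes1:F\otimes_RZ\rightarrow Z.
\]
We have $p_\beta i_\alpha=\delta_{\alpha\beta}$, and the $i_\alpha$ make $F\otimes_RZ$ a
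coproduct of shifts of $Z$. Under the natural identification
$\Psi(F\otimes_R{?})=F\otimes_R\Psi(?)$, the functor $\Psi$ takes the maps $i_\alpha$ and
$p_\alpha$ for $Z$ to those for $\Psi Z$.

Set $Z_0=\Lambda/\fm\Lambda$, $Z_1=\Psi Z_0$, and $Z_2=\Psi Z_1$. The complex
$Y=\RHom_\Lambda(\Lambda^*,X)$ is bounded below, with cohomology modules of finite
length. It is not acyclic, because $\Theta X\cong\RHom_R(E,Y)$ and $\Phi\Theta X\cong X$.
So $\RHom_\Lambda(Z_1,X)\cong\RHom_R(k,Y)$ is not acyclic, and there is a nonzero
morphism $g:Z_1\rightarrow X$.

Fix $\alpha$, and choose $\beta\neq\alpha$. Let $f:Z_0\rightarrow\Theta X$ be adjoint to
$gp_\beta:\Phi Z_0=F\otimes_RZ_1\rightarrow X$. That is,
\[
\varepsilon_X\circ(F\otimes\Psi f)=gp_\beta.
\]
As $\varepsilon_X$ is invertible and $p_\beta i_\alpha=0$, we get
$(F\otimes\Psi f)\circ i_\alpha=0$. Apply $\Psi$ to these two equalities, and set
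$h=\Psi^2f:Z_2\rightarrow\Psi^2\Theta X$. We obtain
\begin{equation}\label{h.eq}
\Psi\varepsilon_X\circ(F\otimes h)=\Psi g\circ p_\beta,\qquad
(F\otimes h)\circ i_\alpha=0.
\end{equation}
By the second equality, $F\otimes F\otimes h$ has zero composite with the map
$Z_2\rightarrow F\otimes_RF\otimes_RZ_2$ given by $z\mapsto w_\beta\otimes w_\alpha\otimes z$.
Exchanging the two factors $F$ is an automorphism of the functor
$F\otimes_RF\otimes_R{?}$. So the composite with $z\mapsto w_\alpha\otimes w_\beta\otimes z$
is also zero. In other words,
\[
(F\otimes F\otimes h)\circ(F\otimes i_\beta)\circ i_\alpha=0.
\]
Composing with $F\otimes\Psi\varepsilon_X$ and using the first equality of (\ref{h.eq}),
we get
\[
0=(F\otimes\Psi g)\circ(F\otimes p_\beta i_\beta)\circ i_\alpha=\Phi g\circ i_\alpha.
\]
Since $\alpha$ was arbitrary, $\Phi g=0$. Then
$\eta_X\circ g=\Theta\Phi g\circ\eta_{Z_1}=0$. As $\eta_X$ is invertible, $g=0$, and this
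is a contradiction.
\end{proof}

\begin{theorem}[cf.~\cite{Kimura}]\label{descent.thm}
Let $R$ be a commutative Noetherian local ring, and $\Lambda$ an $R$-algebra which is
finite free as an $R$-module. If there is a nonzero finitely generated $\Lambda$-module
$M$ of finite G-dimension and finite Gorenstein injective dimension over $\Lambda$, then
$R$ is Gorenstein.
\end{theorem}

\begin{proof}
The complex $X=\mathbb K\otimes_RM$ has cohomology of finite length, and
$H^0(X)=M/\fm M\neq0$. Apply Lemma~\ref{classes.lem} and Proposition~\ref{swap.prop}.
\end{proof}

\para
For $\Lambda=R$, this is the case of finitely generated modules in Kimura's theorem.
By Proposition~\ref{GPGI.prop}, we cannot conclude that $\Lambda$ itself is
quasi-Frobenius, even if $\Lambda$ is local and $R$ is a field.

\end{document}
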